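\documentclass[a4paper, 10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[hidelinks]{hyperref}

\DeclareMathOperator{\di}{div}
\DeclareMathOperator{\gr}{grad}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\cu}{curl}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\SD}{SDiff}

\newcommand{\norm}[1]{\Vert #1\Vert}
\newcommand{\abs}[1]{\vert #1\vert}
\newcommand{\ov}{\overline}
\newcommand{\dif}{\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Ss}{\mathbb{S}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\HH}{\mathcal{H}}

\numberwithin{equation}{section}

\newtheorem{te}{Theorem}
\newtheorem{pr}{Proposition}
\newtheorem{lm}{Lemma}
\theoremstyle{definition}
\newtheorem{de}{Definition}
\newtheorem{re}{Remark}

\begin{document}

\title[Energy minimizing Reeb fields: a short proof]{Energy minimizing Reeb fields on Sasakian 3-manifolds: a short proof}
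\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Peralta-Salas and Slobodeanu proved that every compact Sasakian 3-manifold has a threshold $a_0>0$ with the following property. After a $\DD$-homothetic deformation with constant $a$, the Reeb field minimizes the energy in its orbit under volume preserving diffeomorphisms if $a\leq a_0$, and it is an unstable critical point if $a>a_0$. Their proof uses the orbifold Riemann--Roch theorem for quasi-regular structures and an approximation argument for irregular ones. We give a short proof in which both steps are replaced by one explicit test form supported in a Darboux chart. We also recover their spectral characterization of the minimizers, and we compute $a_0$ for weighted 3-spheres with arbitrary positive real weights by an integration by parts.
\end{abstract}

\maketitle

\section{Introduction}\label{S:intro}

Let $(M,g)$ be a closed oriented Riemannian 3-manifold with volume form $\upsilon_g$. By a Beltrami field we mean an eigenfield of the operator $\cu X=(\ast\dif X^\flat)^\sharp$, that is, a nontrivial solution of
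$$
\cu X=\mu X,\qquad \mu\in\RR\setminus\{0\}.
$$
Such a field is divergence free and is a steady Euler flow. It is a critical point of the energy
$$
E(X)=\frac12\int_M\abs{X}^2\upsilon_g
$$
on its adjoint orbit $\{\psi_*X:\psi\in\SD(M)\}$, where $\SD(M)$ is the group of diffeomorphisms preserving $\upsilon_g$. We call $X$ an \emph{energy minimizer} if $E(\psi_*X)\geq E(X)$ for all $\psi\in \SD(M)$. We call it \emph{unstable} if $E((\psi_t)_*X)$ has negative second derivative at $t=0$ for some smooth path $\psi_t\in\SD(M)$ with $\psi_0=Id_M$. The role of these notions in magnetic relaxation and in hydrodynamics is explained in~\cite{arn}.

Sasakian geometry supplies a distinguished family of Beltrami fields. Let $\eta$ be a contact form on $M$, with contact distribution $\DD=\Ker\eta$ and Reeb field $\xi$. The structure $(M,\xi,\eta,\phi,g)$ is \emph{Sasakian} if $\xi$ is a Killing field and
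\begin{equation}\label{conv}
\xi^\flat=\eta,\qquad \upsilon_g=\tfrac12\,\eta\wedge\dif\eta,\qquad \dif\eta(X,Y)=2g(X,\phi Y).
\end{equation}
Contracting the second identity with $\xi$ gives $\dif\eta=2\imath_\xi\upsilon_g$. Hence $\cu\xi=2\xi$, and $\phi X$ is the cross product $X\times\xi$. Each Sasakian structure belongs to a one-parameter family:

\begin{de}
For $a>0$, the \emph{$\DD$-homothetic deformation} with constant $a$ is the Sasakian structure $(a^{-1}\xi,\,a\eta,\,\phi,\,g_a)$, where $g_a=ag+a(a-1)\eta\otimes\eta$.
\end{de}

Ghrist and Komendarczyk~\cite[Conjecture 5.4]{ghri} conjectured that a Sasakian Reeb field always minimizes the energy. Peralta-Salas and Slobodeanu~\cite{PS} showed that this fails in every $\DD$-homothetic family. Our purpose is to give a simpler proof of their result:

\begin{te}[{\cite[Theorem 1]{PS}}]\label{T:main1}
For every compact Sasakian 3-manifold there is a constant $a_0\in(0,\infty)$ such that the Reeb field of the $\DD$-homothetic deformation with constant $a$ is an energy minimizer exactly when $a\leq a_0$. For each $a>a_0$ it is an unstable critical point of the energy.
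\end{te}

Their second main result will be proved as well:

\begin{te}[{\cite[Theorem 2]{PS}}]\label{T:main2}
The Reeb field of a compact Sasakian 3-manifold is an energy minimizer exactly when the first positive eigenvalue $\mu_1$ of $\cu$ equals $2$. This is the case on all weighted 3-spheres with positive integer weights.
\end{te}

The difficult point in Theorem~\ref{T:main1} is that $a_0$ is finite. This amounts to the existence of a Beltrami field with positive eigenvalue that is tangent to $\DD$. In~\cite{PS} two cases are distinguished. If the structure is quasi-regular, such fields are identified with holomorphic sections of line bundles over the quotient orbifold, and they are counted by means of the orbifold versions of Serre duality, Kodaira vanishing and Riemann--Roch. If it is irregular, it is approximated by quasi-regular structures using a theorem of Rukimbira, and the second variation is estimated along the approximation.

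We obtain the eigenfield from a local construction, which is the same for all Sasakian manifolds. In a Darboux chart we write down a 1-form $\alpha$ with
$$
\eta\wedge\dif\alpha=0\qquad\text{and}\qquad\int_M\alpha\wedge\dif\alpha>0
$$
(Lemma~\ref{L:test}). The first condition makes the energy of $\dif\alpha$ in the metric $g_a$ proportional to $1/a$, while the integral in the second does not depend on the metric. Arnold's inequality between helicity and energy then forces $\mu_1(g_a)<2$ for large $a$, and an eigenfield with eigenvalue in $(0,2)$ is automatically tangent to $\DD$. The only results used without proof are Darboux's theorem and the spectral theorem for $\cu$.

The test form is the new ingredient. The reduction to eigenfields tangent to $\DD$ is that of~\cite{PS}. We prove it again in full, with Lie brackets taking the place of the Weitzenb\"ock formula and of the curvature terms in the second variation. The other closely related work is Rumin's. Up to a constant factor, $g_a$ with $a\to\infty$ is the sub-Riemannian limit studied in~\cite{rum00}, where the collapsing eigenvalues in middle degree are described by the second order operator of the contact complex~\cite{rum94}. For quasi-regular structures these spectra were analysed in detail by Biquard, Herzlich and Rumin~\cite{biq}. We borrow from~\cite{rum94} the device of correcting a 1-form by a multiple of $\eta$, but we need none of the analysis in these papers.

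Section~\ref{S:2} contains three elementary facts about the curl operator. In Section~\ref{S:3} they yield the first claim of Theorem~\ref{T:main2}. In Section~\ref{S:4} we construct the test form and prove Theorem~\ref{T:main1}. The weighted spheres are treated in Section~\ref{S:5}, where the proof of Theorem~\ref{T:main2} is completed.

Throughout, all objects are smooth, compact manifolds have no boundary, and $\norm{\cdot}$ is the $L^2$ norm. Statements of~\cite{PS} are numbered as in its arXiv version.

\section{The curl operator on Sasakian 3-manifolds}\label{S:2}

In this section $(M,\xi,\eta,\phi,g)$ is a compact Sasakian 3-manifold. We first recall Arnold's inequality, and then explain how eigenfields tangent to $\DD$ arise and how they depend on $a$.

\subsection{Helicity and the first positive eigenvalue}
We use the following form of the spectral theorem, valid on any closed oriented Riemannian 3-manifold (see e.g.~\cite{baer}). The $L^2$-orthogonal complement of the closed 1-forms has an orthonormal basis of smooth forms $\alpha_j$ with $\ast\dif\alpha_j=\lambda_j\alpha_j$, where $\lambda_j\in\RR\setminus\{0\}$ and $\abs{\lambda_j}\to\infty$.

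For a 1-form $\alpha$ let
$$
\HH(\alpha)=\int_M\alpha\wedge\dif\alpha ,
$$
which is the \emph{helicity} of the field $(\ast\dif\alpha)^\sharp$. If $c_j=(\alpha,\alpha_j)_{L^2}$, then $\HH(\alpha)=\sum\lambda_jc_j^2$ and $\norm{\dif\alpha}^2=\sum\lambda_j^2c_j^2$. Since $\mu_1\lambda_j\leq\lambda_j^2$ for every $j$, we obtain Arnold's inequality~\cite{arn}:
\begin{equation}\label{arnold}
\mu_1\,\HH(\alpha)\leq\norm{\dif\alpha}^2\qquad\text{for every 1-form }\alpha .
\end{equation}
Note that $\mu_1\leq2$, because $\cu\xi=2\xi$.

\subsection{Eigenfields tangent to the contact distribution}
The next lemma comes from~\cite[Proposition 1]{PS}. The idea of starting from Cartan's formula appears, for $\xi$-invariant eigenfields, in the proof of~\cite[Proposition 5.2]{ghri}.

\begin{lm}\label{L:tangent}
Let $\cu X=\mu X$ with $\mu\neq0$, and put $f=\eta(X)$. Then
\begin{equation}\label{bracket}
[\xi,X]=\gr f+\mu\,\phi X .
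\end{equation}
If $0<\mu<2$, then $X$ is tangent to $\DD$.
\end{lm}

\begin{proof}
Since $\xi$ is Killing and $\dif X^\flat=\mu\,\imath_X\upsilon_g$, Cartan's formula gives
$$
[\xi,X]^\flat=\mathcal{L}_\xi X^\flat=\dif f+\mu\,\upsilon_g(X,\xi,\cdot),
$$
which is Eq.~\eqref{bracket}. The bracket of two divergence free fields is divergence free, and
$$
\di(\phi X)=\di(X\times\xi)=g(\cu X,\xi)-g(X,\cu\xi)=(\mu-2)f .
$$
The divergence of Eq.~\eqref{bracket} therefore reads $-\di\gr f=\mu(\mu-2)f$. Hence $\norm{\gr f}^2=\mu(\mu-2)\norm{f}^2$, so $f=0$ when $0<\mu<2$.
\end{proof}

Let $\ast_a$ and $\norm{\cdot}_a$ denote the Hodge star and the $L^2$ norm of $g_a$. The last claim of the following lemma is~\cite[Lemma 2]{PS}.

\begin{lm}\label{L:scale}
If a 1-form $\alpha$ satisfies $\eta\wedge\dif\alpha=0$, then
$$
\ast_a\dif\alpha=a^{-1}\ast\dif\alpha\qquad\text{and}\qquad\norm{\dif\alpha}_a^2=a^{-1}\norm{\dif\alpha}^2 .
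$$
In particular, a field tangent to $\DD$ is a $\mu$-eigenfield of $\cu$ for $g$ if and only if it is a $(\mu/a)$-eigenfield for $g_a$.
\end{lm}

\begin{proof}
If $\{\eta,\omega_1,\omega_2\}$ is an orthonormal coframe for $g$, then $\{a\eta,\sqrt a\,\omega_1,\sqrt a\,\omega_2\}$ is one for $g_a$. So $\ast_a=a^{-1}\ast$ on the span of $\eta\wedge\omega_1$ and $\eta\wedge\omega_2$, which contains $\dif\alpha$. The second formula follows from $\norm{\dif\alpha}_a^2=\int_M\dif\alpha\wedge\ast_a\dif\alpha$.

If $X$ is tangent to $\DD$, its $g_a$-dual is $aX^\flat$. If moreover $X$ is an eigenfield for either metric, its curl is orthogonal to $\xi$, i.e.\ $\eta\wedge\dif X^\flat=0$, and the first formula applies.
\end{proof}

\section{Minimizing and unstable Reeb fields}\label{S:3}

The following dichotomy (cf.~\cite[Lemma 3 and Theorem 3]{PS}) contains the first claim of Theorem~\ref{T:main2}. It also shows that nothing changes if $\SD(M)$ is replaced by its identity component in the definition of a minimizer.

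\begin{pr}\label{P:dich}
The Reeb field $\xi$ of a compact Sasakian 3-manifold is a critical point of the energy on its adjoint orbit. It is an energy minimizer if $\mu_1=2$, and it is unstable if $\mu_1<2$.
\end{pr}

\begin{proof}
If a path $\psi_t\in\SD(M)$ leaves the identity with velocity $v$, then $\xi_t=(\psi_t)_*\xi$ has initial derivative $\dot\xi_0=[\xi,v]$. As $\mathcal L_\xi\eta=0$ and $\di\xi=0$, the first variation of $E$ is
$$
\int_M\eta([\xi,v])\,\upsilon_g=\int_M\xi(\eta(v))\,\upsilon_g=0 .
$$

Assume that $\mu_1=2$. Given $\psi\in\SD(M)$, the form $\alpha=\psi_*\eta$ satisfies $\dif\alpha=2\imath_{\psi_*\xi}\upsilon_g$ and $\HH(\alpha)=\HH(\eta)=2\Vol(M)$. By Eq.~\eqref{arnold},
$$
8E(\psi_*\xi)=\norm{\dif\alpha}^2\geq2\HH(\alpha)=4\Vol(M)=8E(\xi).
$$

Assume now that $\mu_1<2$. Let $X$ be a $\mu_1$-eigenfield and $\psi_t\in\SD(M)$ its flow, so that $\dot\xi_t=[\xi_t,X]$. By Lemma~\ref{L:tangent}, $X$ is tangent to $\DD$ and
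$$
\dot\xi_0=\mu_1\phi X,\qquad \ddot\xi_0=\mu_1[\phi X,X].
$$
Since $\eta$ vanishes on $X$ and on $\phi X$, Eq.~\eqref{conv} gives
$$
\eta([\phi X,X])=-\dif\eta(\phi X,X)=-2\abs{\phi X}^2=-2\abs{X}^2 .
$$
Therefore
\[
\frac{\dif^2}{\dif t^2}E(\xi_t)\Big\vert_{t=0}=\int_M\big(\abs{\dot\xi_0}^2+\eta(\ddot\xi_0)\big)\upsilon_g=\mu_1(\mu_1-2)\norm{X}^2<0 .\qedhere
\]
\end{proof}

\section{Proof of Theorem~\ref{T:main1}}\label{S:4}

In view of Proposition~\ref{P:dich}, what remains is to compute the first positive eigenvalue $\mu_1(g_a)$ of $\cu$ for the deformed metrics.

\begin{te}\label{T:exist}
On every compact Sasakian 3-manifold, some positive eigenvalue of $\cu$ has an eigenfield tangent to $\DD$. If $\mu_1^\DD$ is the least such eigenvalue, then
\begin{equation}\label{mua}
\mu_1(g_a)=\min\{2,\ \mu_1^\DD/a\}\qquad\text{for all }a>0 .
\end{equation}
\end{te}

The proof rests on the following lemma, in which no metric is involved.

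\begin{lm}\label{L:test}
Let $\eta$ be a contact form on a 3-manifold, oriented by $\eta\wedge\dif\eta$. Every nonempty open set contains the support of a compactly supported 1-form $\alpha$ such that
\begin{equation}\label{test}
\eta\wedge\dif\alpha=0\qquad\text{and}\qquad\HH(\alpha)>0 .
\end{equation}
\end{lm}

\begin{proof}
By Darboux's theorem~\cite[Theorem 2.5.1]{gei}, every point is the origin of local coordinates in which $\eta=\dif z+x\,\dif y$, and hence $\eta\wedge\dif\eta=\dif x\wedge\dif y\wedge\dif z$. The dilation $(x,y,z)\mapsto(rx,ry,r^2z)$ preserves the orientation and multiplies $\eta$ by $r^2$. Pulling back by it preserves the conditions~\eqref{test} and, for large $r$, shrinks a compact support into any given neighbourhood of the origin. So it is enough to find $\alpha$ with compact support in $\RR^3$.

For $p,q\in C_c^\infty(\RR^3)$ let $\beta=p\,\dif x+q\,\dif y$. With subscripts denoting partial derivatives, we have
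$$
\eta\wedge\dif\beta=h\,\eta\wedge\dif\eta,\qquad h:=q_x-p_y+xp_z .
$$
Thus $\alpha:=\beta-h\eta$ satisfies $\eta\wedge\dif\alpha=0$. Integrating by parts, we get $\HH(\beta)=\int(qp_z-pq_z)=-2\int pq_z$ and
\begin{equation}\label{helic}
\HH(\alpha)=\HH(\beta)-2\int h\,\eta\wedge\dif\beta+\int h^2\,\eta\wedge\dif\eta=-2\int pq_z-\int h^2 .
\end{equation}
Here and below, functions are integrated against Lebesgue measure.

Fix a nonzero $u\in C_c^\infty(\RR^2)$ and a nonnegative $\chi\in C_c^\infty(\RR)$ equal to $1$ near $0$. Take
$$
p=-\epsilon\,\chi(x)\,u_z(y,z),\qquad q=\chi(\epsilon^2x)\,u(y,z),
$$
with $\epsilon>0$ so small that $\chi(\epsilon^2x)=1$ on the support of $\chi$. Then
$$
-2\int pq_z=A\epsilon,\qquad A:=2\int_\RR\chi\int_{\RR^2}u_z^2>0 .
$$
On the other hand, $\norm{q_x}=\epsilon\norm{\chi'}\,\norm{u}$, and $p_y-xp_z$ is $\epsilon$ times a fixed compactly supported function. Hence $\int h^2\leq B\epsilon^2$ with $B$ independent of $\epsilon$. By Eq.~\eqref{helic}, $\HH(\alpha)\geq A\epsilon-B\epsilon^2$, which is positive for small $\epsilon$.
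\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:exist}]
Fix $\alpha$ as in Lemma~\ref{L:test}. Eq.~\eqref{arnold} for the metric $g_a$, combined with Lemma~\ref{L:scale}, gives
\begin{equation}\label{upper}
\mu_1(g_a)\leq\frac{\norm{\dif\alpha}_a^2}{\HH(\alpha)}=\frac1a\,\frac{\norm{\dif\alpha}^2}{\HH(\alpha)} .
\end{equation}
So $\mu_1(g_a)<2$ for large $a$. By Lemma~\ref{L:tangent}, applied to the deformed structure, a corresponding eigenfield is tangent to $\DD$. By Lemma~\ref{L:scale} it is an eigenfield for $g$ with eigenvalue $a\mu_1(g_a)>0$. This proves the first claim, and a least such eigenvalue $\mu_1^\DD>0$ exists because $\abs{\lambda_j}\to\infty$.

Now let $a>0$ be arbitrary. Both $2$ and $\mu_1^\DD/a$ are eigenvalues for $g_a$. By the same two lemmas, any eigenvalue for $g_a$ in $(0,2)$ is at least $\mu_1^\DD/a$. This proves Eq.~\eqref{mua}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main1}]
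Set $a_0=\mu_1^\DD/2$. By Eq.~\eqref{mua}, $\mu_1(g_a)=2$ for $a\leq a_0$ and $\mu_1(g_a)<2$ for $a>a_0$. By Proposition~\ref{P:dich}, the Reeb field of the deformed structure is an energy minimizer in the first case. In the second it is an unstable critical point, and hence not a minimizer.
\end{proof}

We close the section with two by-products of the argument.

\begin{re}
Eq.~\eqref{upper} holds for every 1-form satisfying~\eqref{test}. Taking $a=a_0$ in it, we obtain a variational formula for the threshold:
$$
a_0=\min\Big\{\frac{\norm{\dif\alpha}^2}{2\HH(\alpha)}\ :\ \eta\wedge\dif\alpha=0,\ \HH(\alpha)>0\Big\}.
$$
The minimum is attained at the dual form of a $\mu_1^\DD$-eigenfield tangent to $\DD$.
\end{re}

\begin{re}
Choose $N$ forms as in Lemma~\ref{L:test} with disjoint supports. For large $a$, the quadratic form $\norm{\dif\alpha}_a^2-2\HH(\alpha)$ is negative definite on their span. In an eigenbasis for $g_a$ it equals $\sum\lambda_j(\lambda_j-2)c_j^2$, so at least $N$ of the $\lambda_j$ lie in $(0,2)$. As $N$ is arbitrary, Lemmas~\ref{L:tangent} and~\ref{L:scale} show that $(M,g)$ has eigenfields tangent to $\DD$ with arbitrarily large positive eigenvalues. For quasi-regular structures this is~\cite[Theorem 4]{PS}.
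\end{re}

\section{The threshold on weighted 3-spheres}\label{S:5}

In this section we prove the second claim of Theorem~\ref{T:main2}. Let $k,\ell$ be positive real numbers and let $\Ss^3\subset\CC^2$ be the unit sphere, with coordinates $z_j=x_j+\ii y_j$. The \emph{weighted sphere} with weights $(k,\ell)$ is the following Sasakian structure~\cite[Example 7.1.12]{BG}. Its Reeb field $\xi$ generates the flow $(e^{\ii\ell t}z_1,e^{\ii kt}z_2)$, and
$$
\eta=\varsigma^{-1}\sum_{j=1}^2(x_j\dif y_j-y_j\dif x_j),\qquad\varsigma=\ell\abs{z_1}^2+k\abs{z_2}^2 .
$$
Thus $\DD$ consists of the complex lines tangent to $\Ss^3$. The metric equals $\varsigma^{-1}$ times the round one on $\DD$, and $\xi$ is a unit normal to $\DD$.

\begin{te}\label{T:weight}
On the weighted sphere with real weights $k,\ell>0$ we have $\mu_1^\DD=k+\ell$, so that $a_0=(k+\ell)/2$. Its Reeb field is therefore an energy minimizer if and only if $k+\ell\geq2$, and in particular whenever the weights are integers.
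\end{te}

For coprime integer weights, the value of $\mu_1^\DD$ was found in~\cite[Theorem 5]{PS} using Kodaira vanishing on the weighted projective line. We keep from~\cite[Proposition 6]{PS} the description of eigenfields by complex 1-forms (see also~\cite{bode} for the link with CR functions on $\Ss^3$), but we obtain the lower bound from Stokes' theorem.

\begin{proof}
Let $\Lambda$ be the line bundle of complex 1-forms that vanish on $\xi$ and are $\CC$-linear on $\DD\subset\CC^2$. If $e\in\DD$ is a unit vector, then $\{\xi,e,\ii e\}$ is a positive orthonormal frame and $\phi e=-\ii e$. In the dual coframe $\{\eta,\omega_1,\omega_2\}$, the bundle $\Lambda$ is spanned by $\omega_1+\ii\omega_2$. It follows that
\begin{equation}\label{type}
\ast\omega=\ii\,\eta\wedge\omega\qquad\text{and}\qquad\ii\,\eta\wedge\omega\wedge\ov\omega\geq0\qquad\text{for all }\omega\in\Lambda ,
\end{equation}
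where the sign of a 3-form refers to $\upsilon_g$.

The form $\theta=\ell z_1\dif z_2-kz_2\dif z_1$ is a section of $\Lambda$. It has no zeros, since it takes the value $\varsigma$ on $(-\ov z_2,\ov z_1)\in\DD$. On $\Ss^3$ we have $\dif z_1\wedge\dif z_2=\ii\,\eta\wedge\theta$, because both sides restrict to zero on $\DD$ and both have contraction $\ii\theta$ with $\xi$. Consequently
$$
\dif\theta=(k+\ell)\,\dif z_1\wedge\dif z_2=\ii(k+\ell)\,\eta\wedge\theta=(k+\ell)\ast\theta .
$$
The real part of $\theta$ is thus dual to an eigenfield tangent to $\DD$, and $\mu_1^\DD\leq k+\ell$.

Conversely, let $X$ be an eigenfield tangent to $\DD$ with eigenvalue $\mu>0$. By Eq.~\eqref{bracket} we have $\phi X=\mu^{-1}[\xi,X]$, which is again a $\mu$-eigenfield because $\xi$ is Killing. Hence the section $\omega=X^\flat-\ii(\phi X)^\flat$ of $\Lambda$ satisfies $\dif\omega=\mu\ast\omega=\ii\mu\,\eta\wedge\omega$. Write $\omega=F\theta$ and $\nu=\mu-k-\ell$. Then $(\dif F-\ii\nu F\eta)\wedge\theta=0$, so
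$$
\dif F=\ii\nu F\eta+G\theta
$$
for some complex function $G$. Since $\dif\eta\wedge\theta=0$, Stokes' theorem gives
$$
0=\int_{\Ss^3}\dif\big(\ii\ov F\,\eta\wedge\dif F\big)=\int_{\Ss^3}\abs{G}^2\,\ii\,\eta\wedge\theta\wedge\ov\theta-\nu\int_{\Ss^3}\abs{F}^2\,\eta\wedge\dif\eta .
$$
The first integral on the right is nonnegative by~\eqref{type}, and the second is positive. Hence $\nu\geq0$, and $\mu_1^\DD=k+\ell$. The remaining claims follow from Theorem~\ref{T:main1} with $a=1$, as $a_0=\mu_1^\DD/2$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{arn} V.I. Arnold and B.A. Khesin, \emph{Topological Methods in Hydrodynamics}, Springer, New York, 1998.

\bibitem{baer} C. B\"ar, \emph{The curl operator on odd-dimensional manifolds}, J. Math. Phys. 60 (2019), 031501; arXiv:1702.02044.

\bibitem{biq} O. Biquard, M. Herzlich and M. Rumin, \emph{Diabatic limit, eta invariants and Cauchy--Riemann manifolds of dimension 3}, Ann. Sci. \'Ecole Norm. Sup. 40 (2007), 589--631; arXiv:math/0506228.

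\bibitem{bode} B. Bode and D. Peralta-Salas, \emph{The topology of stable electromagnetic structures and Legendrian fields on the 3-sphere}, arXiv:2302.01043.

\bibitem{BG} C.P. Boyer and K. Galicki, \emph{Sasakian Geometry}, Oxford University Press, Oxford, 2008.

\bibitem{gei} H. Geiges, \emph{An Introduction to Contact Topology}, Cambridge University Press, Cambridge, 2008.

\bibitem{ghri} R. Ghrist and R. Komendarczyk, \emph{Overtwisted energy-minimizing curl eigenfields}, Nonlinearity 19 (2006), 41--51; arXiv:math/0411319.

\bibitem{PS} D. Peralta-Salas and R. Slobodeanu, \emph{Energy minimizing Beltrami fields on Sasakian 3-manifolds}, Int. Math. Res. Not. IMRN (2021); arXiv:1806.01164.

\bibitem{rum94} M. Rumin, \emph{Formes diff\'erentielles sur les vari\'et\'es de contact}, J. Differential Geom. 39 (1994), 281--330.

\bibitem{rum00} M. Rumin, \emph{Sub-Riemannian limit of the differential form spectrum of contact manifolds}, Geom. Funct. Anal. 10 (2000), 407--452.

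\end{thebibliography}

\end{document}
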